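\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tw}{\tilde{\mathbf{w}}}
\newcommand{\hw}{\hat{\mathbf{w}}}
\newcommand{\tz}{\tilde z}

\title{Complete para-K\"ahler Einstein spaces with prescribed local geometry and no symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}.
Four-dimensional para-K\"ahler Einstein spaces with nonzero cosmological constant are studied without symmetry assumptions. It is proved that every finite jet of such a metric which is sufficiently close to the jet of the dancing metric is the jet of a geodesically complete one. In particular, every Petrov--Penrose type occurs at a point of a complete space, and there are complete spaces which are algebraically general on a dense open set and have no local Killing vectors. A local family of algebraically general metrics without Killing vectors is also given explicitly, in terms of a system of two equations in two variables.

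\medskip
\noindent\textbf{Key words:} para-K\"ahler Einstein spaces, algebraically general solutions, geodesic completeness, Monge--Amp\`ere equation.

\section{Introduction}

Much of the present interest in para-K\"ahler Einstein spaces (\textsl{pKE-spaces}) comes from the theory of $(2,3,5)$-distributions. An and Nurowski \cite{AN} attached to every 4D metric of neutral signature a rank 2 \textsl{twistor distribution}, which generalizes the velocity distribution of two rolling surfaces. Bor, Makhmali and Nurowski \cite{BMN} proved that for a pKE-metric with cosmological constant $\Lambda\neq0$ the Cartan quartic of this distribution has the same root type as the anti-self-dual (ASD) Weyl tensor. It is therefore natural to ask which ASD curvatures a pKE-space can have.

Algebraically degenerate pKE-metrics were described locally in \cite{BMN,Ch1,Ch2}, and further local families appear in \cite{MS}. The algebraically general case was taken up by Chudecki and Dobrski \cite{CD}. Assuming three Killing vectors, two of which commute, they reduced the field equations to Abel equations. They solved one of these and obtained the first explicit algebraically general pKE-metric. Its curvature invariants have a pole.

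Local analytic solutions are plentiful by the Cauchy--Kovalevskaya theorem, but that theorem does not say whether they belong to spaces free of singularities. The geodesically complete pKE-spaces which we have found in the literature are homogeneous (see \cite{AMT}), the basic one being the \textsl{dancing metric} \cite{BLN}. We know of no algebraically general one among them. This leads to the question
\[
\textbf{Q}:\quad\text{``Which local pKE-geometries occur in geodesically complete spaces?''}
\]

Our main result answers it in a neighbourhood of the dancing metric: \emph{to every finite order, all of them do} (Theorem \ref{thm:jets}). Completeness thus imposes no identity on the curvature and its derivatives at a point, and it forces neither a symmetry nor an algebraic degeneracy. In Theorem \ref{thm:types} we obtain a complete analytic pKE-space which has no local Killing vectors and in which all three real algebraically general types occur on open sets. The closeness assumption is needed in our proof, and we do not know whether it can be removed.

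\subsection{Role of the homogeneous potential}

A pKE-metric has the local form
\begin{equation}\label{metric}
\tfrac12 ds^2=V_{w\tilde w}\,dw\,d\tilde w+V_{w\tz}\,dw\,d\tz+V_{z\tilde w}\,dz\,d\tilde w+V_{z\tz}\,dz\,d\tz ,
\end{equation}
and the Einstein equations reduce to (see \cite{CD})
\begin{equation}\label{MA}
V_{w\tilde w}V_{z\tz}-V_{w\tz}V_{z\tilde w}=e^{-\Lambda V}.
\end{equation}
Multiplying $ds^2$ by a nonzero constant gives $\Lambda$ any nonzero value and does not affect completeness. We put $\Lambda=3$ throughout.

In Riemannian signature, complete solutions of the analogue of (\ref{MA}) were found by Cheng and Yau \cite{CY}, and Einstein deformations of the complex hyperbolic metric by Biquard \cite{Bi}. Those arguments use ellipticity and the Hopf--Rinow theorem. Neither is available here: Eq. (\ref{MA}) is ultrahyperbolic, and an indefinite metric can be incomplete even on a compact manifold.

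We follow Fefferman \cite{Fe} in regarding $e^V$ as a homogeneous function $F$ on a cone, which here lies in $\mathbb R^3\times\mathbb R^3$. The dancing metric is $F=X\cdot Y$. We show that the metric is complete if $F$ is $C^3$-close to $X\cdot Y$ up to the set $F=0$, which lies at infinity. We then construct such solutions by solving a Goursat problem along a central two-sphere and continuing the solution to $F=0$. The local step uses majorants as in Wagschal \cite{Wa}. The continuation uses the classical idea of a shrinking radius of analyticity \cite{Ni}, together with the fact that small analytic data have a long lifespan \cite{Ya}. What has to be added is control of the solution up to the unknown boundary $F=0$, where the equation degenerates.

\subsection{Structure of the paper}

Section \ref{sec:prelim} sets up the homogeneous formalism, and Section \ref{sec:complete} contains the criterion for completeness. In Section \ref{sec:metrics} we construct a family of complete metrics which depends on an arbitrary function. Their local geometry is studied in Section \ref{sec:local}. Section \ref{sec:example} is independent of Sections \ref{sec:complete}--\ref{sec:local} and gives the explicit local family.

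\section{Para-K\"ahler Einstein spaces in homogeneous coordinates}\label{sec:prelim}

\subsection{The field equation}

For $X,Y\in\mathbb R^3\setminus\{0\}$ put $x=X/|X|$, $y=Y/|Y|$ and $c=x\cdot y$. To a positive function $U$ on an open set $\M\subset S^2\times S^2$ we attach
\[
F(X,Y):=|X||Y|\,U(x,y),\qquad J(U):=\det F_{XY},
\]
where $F_{XY}$ is the $3\times3$ matrix of mixed second derivatives. Both $J(U)$ and
\begin{equation}\label{hmetric}
\tfrac12ds^2:=(\ln F)_{X_iY_j}\,dX_i\,dY_j
\end{equation}
descend to $\M$. In the chart $X=(\bw,1)$, $Y=(\tw,1)$, where $\bw=(w,z)$ and $\tw=(\tilde w,\tz)$, the metric is (\ref{metric}) with $V=\ln F$. Euler's relations give $J(U)=e^{3V}(V_{w\tilde w}V_{z\tz}-V_{w\tz}V_{z\tilde w})$. Hence (\ref{hmetric}) is a pKE-metric with $\Lambda=3$ whenever
\begin{equation}\label{J}
J(U)=1 .
\end{equation}
Its two congruences of self-dual null strings are tangent to the two factors of $S^2\times S^2$. We denote their tangent distributions by $H$ and $\overline H$. The solution $U=c$ on $\{c>0\}$ is the dancing metric, lifted to its double cover. Its potential is $V_0=\ln(1+\bw\cdot\tw)$. The origin of the chart is a point $p_0$ of the diagonal $\{c=1\}$.

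Let $(x,e_1,e_2)$ and $(y,\tilde e_1,\tilde e_2)$ be positively oriented orthonormal bases. For a function $f$ let $df=(e_if)$ and $\tilde df=(\tilde e_jf)$ be column vectors, and let $H_f$ be the $2\times2$ matrix of mixed second derivatives along $e_i$ and $\tilde e_j$. Writing $F_{XY}$ in these bases we get
\begin{equation}\label{Jframe}
J(U)=U\det H_U-(\tilde dU)^TH_U^{\#}\,dU ,
\end{equation}
where $\#$ is the adjugate. For $U=c$ one has $\det H_c=c$, and so $-(\tilde dc)^TH_c^\#dc=1-c^2$.

\subsection{The ASD Weyl tensor}

Consider the tensor
\begin{equation}\label{C}
\mathsf C:=F^{-1}\big(F_{XXYY}-F_{XXY}F_{XY}^{-1}F_{XYY}\big).
\end{equation}
The bracket is the curvature of the cone metric $F_{X_iY_j}dX_idY_j$. The same formula applied to $V$ shows that $\mathsf C$ is the curvature of (\ref{metric}) with the term of constant para-holomorphic sectional curvature removed. For a solution of (\ref{J}) it is therefore the ASD Weyl tensor, up to a constant factor.

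For $\xi\in H$ let $\xi^\perp\in\overline H$ be orthogonal to $\xi$ and depend linearly and invertibly on $\xi$. The Petrov--Penrose type is the root type of the quartic
\[
\mathcal C(\xi)=\mathsf C(\xi,\xi,\xi^\perp,\xi^\perp).
\]
A space is \textsl{algebraically general} at a point if the roots are distinct there. The types $[\mathrm I_r]$, $[\mathrm I_{rc}]$ and $[\mathrm I_c]$ have four, two and no real roots, respectively.

The self-dual Weyl tensor is of type [D], with principal planes $H$ and $\overline H$. Hence Killing vectors preserve these distributions. On a simply connected analytic space every local Killing vector extends globally \cite[Ch.~VI, \S6]{KN}.

\subsection{Action of the rotation group}

The group $SO(3)$ acts diagonally on $S^2\times S^2$ and preserves $c$ and $J$. We say that a function on an invariant open set has \textsl{rank at most $N$} if its translates span a finite-dimensional representation containing only spins $l\le N$. Equivalently, it is annihilated by $\Pi_N:=\prod_{l=0}^N(\mathrm{Cas}+l(l+1))$, where $\mathrm{Cas}$ is the Casimir operator of the action. A polynomial of degree $N$ in $(x,y)$ has rank at most $N$. Invariant linear differential operators do not raise the rank. Invariant multilinear ones, products among them, at most add the ranks.

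The action is free on $\{|c|<1\}$. We identify this set analytically with $(-1,1)\times SO(3)$ and write its points as $(c,g)$. Let $E_1,E_2,E_3$ be the left-invariant vector fields on $SO(3)$ of unit angular speed. A function of rank at most $N$ is a trigonometric polynomial of degree at most $N$ along their orbits. Bernstein's inequality gives
\begin{equation}\label{Bern}
\sup_g|E_if|\le N\sup_g|f| .
\end{equation}

\section{A criterion for geodesic completeness}\label{sec:complete}

Put $\Gamma:=F_{XY}^{-1}F_{XXY}$, and define $\tilde\Gamma$ by interchanging $X$ and $Y$. These are the Christoffel symbols of the cone metric. The symbol $\Gamma$ is homogeneous of degree $-1$ in $X$ and of degree $0$ in $Y$, and $\Gamma(X,\cdot)=0$.

\begin{lemma}\label{lem:complete}
Let $U>0$ be a bounded solution of (\ref{J}) on $\M$ such that $\{U\ge\varepsilon\}$ is compact for every $\varepsilon>0$. Suppose that for $|X|=|Y|=1$ and all $\xi\in\mathbb R^3$
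\[
|\Gamma(\xi,\xi)|\le\tfrac13|\xi|^2,\qquad|\tilde\Gamma(\xi,\xi)|\le\tfrac13|\xi|^2 .
\]
Then $(\M,ds^2)$ is geodesically complete.
\end{lemma}

\begin{proof}
Take a geodesic defined on $[0,T)$ with $T<\infty$. By rescaling any lift, we lift it to a curve $(X(t),Y(t))$ with $F_X\dot X=F_Y\dot Y=0$ and $F=1$. Then $\kappa:=F_{XY}(\dot X,\dot Y)$ is half the squared length of the velocity, so it is constant.

Let $D$ denote differentiation along $X(t)$ with $Y$ frozen. The Euler--Lagrange equation of (\ref{hmetric}) with respect to $Y$ reads $D^2(F_Y/F)=0$. We have $DF=0$, and differentiating this with respect to $t$ gives $D^2F=-\kappa$. Thus $D^2F_Y=-\kappa F_Y$. Since $F_Y=F_{XY}(X,\cdot)$, we obtain
\[
\ddot X+\Gamma(\dot X,\dot X)=-\kappa X ,
\]
and similarly for $Y$.

Let $\ddot f=-\kappa f$ and $f(T)=1$, and restrict $t$ to an interval ending at $T$ on which $\frac12\le f\le2$. Replace $(X,Y)$ by $(X/f,Y/f)$ and use the parameter $\tau$ with $d\tau=dt/f^2$. It runs over a bounded interval. Now $F\ge\frac14$ and
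\[
X''=-\Gamma(X',X'),\qquad Y''=-\tilde\Gamma(Y',Y').
\]
Put $r=|X|$ and $v=|X'|$, so that $|X''|\le v^2/(3r)$. If $v$ vanishes somewhere, $X$ is constant. Otherwise
\[
(rr')'\ge\tfrac23v^2,\qquad(rv)'\le\tfrac43v^2 .
\]
Hence $rv\le C+2rr'$ and
\[
(\ln v)'\le\frac v{3r}\le\frac C{3r^2}+\frac23(\ln r)' .
\]
It follows that if $r$ is bounded away from zero, then $r'\le v\le C'r^{2/3}$, and so $r$ and $v$ are bounded.

Since $r^2$ is convex, $r$ is either nonincreasing or eventually increasing. In both cases it is bounded from above. The same holds for $|Y|$. From $|X||Y|U\ge\frac14$ we infer that $|X|$, $|Y|$ and $U$ are bounded away from zero. Therefore $X'$ and $Y'$ are bounded as well. The velocity of the geodesic stays in a compact subset of $T\M$, and the geodesic extends beyond $T$.
\end{proof}

\section{Metrics}\label{sec:metrics}

\begin{theorem}\label{thm:exist}
There exists $\lambda_0>0$ with the following property. Let $a_1,a_2,\dots$ be real polynomials in $(x,y)$ with $\deg a_N\le N$ and $|a_N|\le1$ on $S^2\times S^2$. Let $\lambda$ be real with $|\lambda|\le\lambda_0$, and put $a=\sum_N\lambda^Na_N$. Then there are a neighbourhood $\M$ of the diagonal, diffeomorphic to $TS^2$, and an analytic solution $U>0$ of (\ref{J}) on $\M$ such that
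\begin{itemize}
\item[(i)] near the diagonal, $U-c-a$ is divisible by $1-c$, and $U-c=O(\lambda)$ together with each derivative;
\item[(ii)] the pKE-metric (\ref{hmetric}) is geodesically complete.
\end{itemize}
\end{theorem}

The proof occupies the rest of this Section. All constants are independent of the sequence $(a_N)$.

\subsection{Solution near the diagonal}

Choose rotations $g(m)$ depending analytically on $m\in\mathbb R^2$, with $g(0)=1$ and $g(m)(0,0,1)=(m,\sqrt{1-|m|^2})$. The formulas
\[
x=g(m)\big(n,\sqrt{1-|n|^2}\big),\qquad y=g(m)\big(-n,\sqrt{1-|n|^2}\big)
\]
define coordinates $(m,n)$ near $p_0$. With $\zeta=n_1+in_2$ we have $1-c=2\zeta\bar\zeta$. Let $L$ be the linearization of $J$ at $c$. It sends a variation of $F$ to the trace of the variation of $F_{XY}$. To first order $\bw=m+n$ and $\tw=m-n$, so the principal part of $L$ at $p_0$ is
\[
L_0=\tfrac14\Delta_m-\partial_\zeta\partial_{\bar\zeta}.
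\]

\begin{lemma}\label{lem:unique}
Let $h\ne0$ be a formal power series at a point of the diagonal which is divisible by $1-c$ and has lowest degree $d$. Then $Lh$ has a nonzero term of degree $d-2$.
\end{lemma}

\begin{proof}
By invariance we may work at $p_0$. The term in question is $L_0h_d$. Let $h_*$ be the part of $h_d$ of lowest degree $j$ in $(\zeta,\bar\zeta)$. It is divisible by $\zeta\bar\zeta$. The part of $L_0h_d$ of degree $j-2$ in $(\zeta,\bar\zeta)$ is $-\partial_\zeta\partial_{\bar\zeta}h_*\ne0$.
\end{proof}

\begin{lemma}\label{lem:inner}
Eq. (\ref{J}) has a solution $U=c+\sum_{N\ge1}\lambda^NU_N$ which is holomorphic and uniformly bounded on a fixed complex neighbourhood of the diagonal, for $\lambda$ in a fixed disc. Each $U_N$ is real and has rank at most $N$, and $U_N-a_N$ is divisible by $1-c$.
\end{lemma}

\begin{proof}
The function $a_N$ is a trigonometric polynomial of degree at most $N$ in each spherical angle. It is therefore bounded by $C^N$ on a fixed complex neighbourhood of $p_0$. Thus $a$ is holomorphic and bounded on a fixed polydisc in the independent variables $(m_1,m_2,\zeta,\bar\zeta,\lambda)$, and it vanishes for $\lambda=0$.

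For small $\varrho>0$ put
\[
s=\frac{m_1+m_2+\zeta+\bar\zeta+\lambda}{\varrho},\qquad\varphi(s)=\sum_{j\ge0}\frac{s^j}{(j+1)^2}.
\]
Let $\|f\|$ be the least $M$ such that the power series $f$ is majorized by $M\varphi(s)$. Since $\varphi^2$ is majorized by a multiple of $\varphi$, we have $\|fh\|\le C\|f\|\|h\|$ with $C$ independent of $\varrho$. By Cauchy's estimates, a function holomorphic and bounded on a fixed polydisc has norm $O(1)$, and it has norm $O(\varrho)$ if it vanishes at the origin.

Let $v=\partial_\zeta^{-1}\partial_{\bar\zeta}^{-1}f$, with both integrations starting at $0$. It is majorized by $\|f\|\varrho^2\varphi_2(s)$, where $\varphi_2''=\varphi$ and $\varphi_2(0)=\varphi_2'(0)=0$. Hence every second derivative of $v$ has norm at most $\|f\|$, while $v$ and its first derivatives have norm at most $C\varrho\|f\|$.

The equation $J(c+a+v)=1$ can be written as
\[
f=\tfrac14\Delta_mv+\big[J(c+a+v)-1-L_0v\big].
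\]
The first term on the right has norm at most $\frac12\|f\|$. Recall that $J$ is a polynomial in the 2-jet, and that the second-order coefficients of $L-L_0$ vanish at the origin. Hence, on the ball $\|f\|\le\sqrt\varrho$, the bracket has norm $O(\varrho)$ and Lipschitz constant $O(\sqrt\varrho)$. For small $\varrho$ the right-hand side is a contraction of this ball. It preserves reality and divisibility by $\lambda$. This gives the solution near $p_0$, and by invariance near every point of the diagonal.

Expanding in $\lambda$, we see that $LU_N$ is a sum of invariant bilinear and trilinear differential expressions in $U_1,\dots,U_{N-1}$, with indices adding up to $N$. By Lemma \ref{lem:unique} the Taylor series of $U_N$ at any point of the diagonal is uniquely determined. So the local solutions fit together. Finally, $\Pi_N$ commutes with $L$ and with multiplication by $1-c$. By induction, $\Pi_NU_N$ is divisible by $1-c$ and is annihilated by $L$. Hence it vanishes.
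\end{proof}

\subsection{The equation away from the diagonal}

The boundary $U=0$ is not known in advance, so we take $u=U$ as an independent variable. The unknown is then $\psi$ in
\[
c=u+\psi(u,g),\qquad p:=\psi_u .
\]
Fix $u_0\in(0,1)$ such that $\{c\ge u_0\}$ lies inside the neighbourhood of Lemma \ref{lem:inner}. For small $\lambda$, inversion near $u_0$ gives $\psi=\sum\lambda^N\psi^{\rm in}_N$. Each $\psi^{\rm in}_N$ is a polynomial in the $c$-derivatives of the $U_i$, with indices adding up to $N$, so it has rank at most $N$. By Cauchy's estimates,
\begin{equation}\label{data}
|\psi^{\rm in}_N|+|\partial_u\psi^{\rm in}_N|\le C^N\quad\text{at }u=u_0 .
\end{equation}

Choose the frames $e_i,\tilde e_j$ to be $SO(3)$-invariant. They are then combinations of $\partial_c$ and the $E_i$, with coefficients holomorphic in $|c|<1$. With $u$ frozen, put $\rho=c-\psi(u,g)$ and
\[
\mu=d\rho,\quad\tilde\mu=\tilde d\rho,\quad R=H_\rho,\quad\nu=dp,\quad\tilde\nu=\tilde dp,\quad\ell=-\tilde\mu^TR^\#\mu .
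\]
Let $\gamma=(1+p)^{-1}$. Differentiating $c-\psi(U,g)=U$ twice gives $dU=\gamma\mu$, $\tilde dU=\gamma\tilde\mu$ and
\[
H_U=\gamma\big[R-\gamma(\nu\tilde\mu^T+\mu\tilde\nu^T)-\gamma^2p_u\,\mu\tilde\mu^T\big].
\]
We insert this into (\ref{Jframe}) and use the identity $\det(R+S)=\det R+\operatorname{tr}(R^\#S)+\det S$. The second term of (\ref{Jframe}) becomes $\gamma^3\ell$, and Eq. (\ref{J}) takes the form
\begin{equation}\label{hodo}
\begin{split}
\ell\,up_u={}&(1+p)^4-(1+p)\ell-u(1+p)^2\det R\\
&+u(1+p)\big(\tilde\mu^TR^\#\nu+\tilde\nu^TR^\#\mu\big)-u\det(\nu,\mu)\det(\tilde\mu,\tilde\nu).
\end{split}
\end{equation}
For $\psi=0$ we have $\ell=1-u^2$ and $\det R=u$. Dividing by $\ell$, we write (\ref{hodo}) as
\begin{equation}\label{G}
up_u=\mathcal G(u;\psi,E\psi,E^2\psi,p,Ep),
\end{equation}
where $E$ stands for any of the $E_i$. The function $\mathcal G$ is holomorphic for $|u|\le u_0$ and small values of the other arguments. We shall use three of its properties, all visible in (\ref{hodo}):
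\begin{itemize}
\item[(a)] $\mathcal G(u;0)=0$;
\item[(b)] $\mathcal G_p(u;0)=\dfrac{3-u^2}{1-u^2}=3+\dfrac{2u^2}{1-u^2}$;
\item[(c)] $\mathcal G$ is a polynomial of degree at most two in $Ep$, and every term containing $Ep$ has a factor $u$.
\end{itemize}

\subsection{Continuation to the boundary}

\begin{lemma}\label{lem:outer}
For small $\lambda$ the function $\psi$ extends to an analytic solution of (\ref{G}) on $(0,u_0]\times SO(3)$. For every word $E^\alpha$ in the $E_i$, the functions $E^\alpha\psi$ and $E^\alpha p$ are $O(\lambda)$ uniformly on this set.
\end{lemma}

\begin{proof}
Put $u=r^2$ and $r_0=\sqrt{u_0}$. Let $\Sigma$ be the open square in the complex $r$-plane with diagonal $[0,r_0]$. Consider sequences $f=(f_N)_{N\ge1}$, where $f_N(r,g)$ is holomorphic in $r\in\Sigma$ and has rank at most $N$ in $g$. For a constant $\beta\ge1$, to be chosen below, put
\[
\|f\|:=\sum_{N\ge1}\ \sup_{r,g}\ e^{N(1+\beta\operatorname{Re}r)}|f_N(r,g)| .
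\]
With the product $(fh)_N=\sum_{i+j=N}f_ih_j$, the sequences of finite norm form a Banach algebra. Bounded holomorphic functions of $r$ act on it by multiplication.

We first solve $up_u-3p=f$, $\psi_u=p$ with zero data at $u_0$. The solution is
\[
p(r)=-2\int_r^{r_0}\Big(\frac rs\Big)^6f(s)\frac{ds}s,\qquad\psi(r)=-2\int_r^{r_0}s\,p(s)\,ds ,
\]
where we integrate along straight segments. On them $|ds|\le\sqrt2\,d\operatorname{Re}s$ and $|s|\le\sqrt2\operatorname{Re}s$. Let $t=\operatorname{Re}r$, and suppose that $|f_N|\le Me^{-N(1+\beta t)}$ on $\Sigma$. Then
\[
e^{N(1+\beta t)}|p_N|\le CM\int_t^{r_0}\Big(\frac ts\Big)^6e^{-\beta N(s-t)}\frac{ds}s\le CM\min\Big(1,\frac1{\beta Nt}\Big).
\]
A second integration gives $e^{N(1+\beta t)}|\psi_N|\le CM(\beta N)^{-2}$. By (\ref{Bern}),
\begin{equation}\label{gain}
\|p\|\le C\|f\|,\qquad\|\psi\|+\|E\psi\|+\|E^2\psi\|+\|rp\|+\|rEp\|\le\frac C\beta\|f\| ,
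\end{equation}
with $C$ independent of $\beta$.

To this solution we add the solution of $up_u=3p$ which carries the data at $u_0$. Its $N$-th component is
\[
\lambda^N\Big(\psi_N^{\rm in}(u_0,g)+\partial_u\psi^{\rm in}_N(u_0,g)\,\frac{u^4-u_0^4}{4u_0^3}\Big).
\]
By (\ref{data}) it contributes at most $C_\beta|\lambda|$ to each norm in (\ref{gain}), provided $\lambda$ is small in terms of $\beta$.

Eq. (\ref{G}) now becomes the fixed point problem $f=\mathcal G-3p$. By (c), the right-hand side is a holomorphic function of $r$, $\psi$, $E\psi$, $E^2\psi$, $p$ and $rEp$. By (a) and (b) it has no constant term, and its linear part contains $p$ only through $rp$. Therefore, for small $\|f\|$, it has norm at most
\[
\frac C\beta\|f\|+C\|f\|^2+C_\beta|\lambda|
\]
and Lipschitz constant at most $C/\beta+C\|f\|+C_\beta|\lambda|$. We fix $\beta$ large and then take $\lambda$ small. The map is a contraction of a ball of radius $O(\lambda)$. Its fixed point is real for real $r$ and $\lambda$.

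The sum $\psi=\sum\psi_N$ solves (\ref{G}). Since $N^je^{-N}\le j!$, inequality (\ref{Bern}) gives
\[
|E^\alpha\psi|+|E^\alpha p|\le C|\lambda|\,|\alpha|!\quad\text{on }\Sigma\times SO(3).
\]
So $\psi$ is analytic for $0<u<u_0$.

It remains to match the two solutions. The components $\psi_N$ and $\lambda^N\psi_N^{\rm in}$ take values in a finite-dimensional space of functions of $g$. By induction on $N$, they solve the same linear second-order ordinary differential equation, which is regular at $u_0$, and they have the same data there. Hence they coincide near $u_0$.
\end{proof}

\subsection{Third derivatives}

\begin{lemma}\label{lem:C3}
For small $\lambda$, all derivatives of $\psi$ of order at most three are $O(\lambda)$ uniformly on $(0,u_0]\times SO(3)$.
\end{lemma}

\begin{proof}
We show that $E^\alpha\partial_u^jp=O(\lambda)$ for $j=0,1,2$ and all $\alpha$. The case $j=0$ is Lemma \ref{lem:outer}. Let $j\in\{1,2\}$, and assume the claim for smaller $j$. Applying $E^\alpha\partial_u^{j-1}$ to (\ref{G}) and using (a), we get
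\begin{equation}\label{weak}
uE^\alpha\partial_u^jp=O(\lambda)\quad\text{for all }\alpha .
\end{equation}

Now use induction on $|\alpha|$. Put $h=E^\alpha\partial_u^jp$ and apply $E^\alpha\partial_u^j$ to (\ref{G}). The terms which come from $\mathcal G_{Ep}\,E\partial_u^jp$ are $O(\lambda)$ by (c) and (\ref{weak}). All other terms on the right, except $\mathcal G_ph$, are $O(\lambda)$ by (a) and the two induction hypotheses. Thus
\[
uh_u=(\mathcal G_p-j)h+O(\lambda).
\]
By (b), $\mathcal G_p-j\ge\frac12$ for small $\lambda$. So this equation is damped as $\ln u$ decreases. Since $h=O(\lambda)$ at $u_0$ by Lemma \ref{lem:inner}, we obtain $h=O(\lambda)$ for all $u\in(0,u_0]$.
\end{proof}

The argument stops at this order because $\mathcal G_p\approx3$ at the boundary. The same exponent produces the logarithmic term in the Riemannian theory \cite{Fe}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
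As $p=O(\lambda)$, the function $\psi$ extends continuously to $u=0$, and $u\mapsto u+\psi(u,g)$ is increasing. Inverting it, we extend the solution of Lemma \ref{lem:inner} to the union $\M$ of the diagonal and the set $\{c>\psi(0,g)\}$. This is a tubular neighbourhood of the diagonal, so it is diffeomorphic to $TS^2$.

The function $U$ is analytic, positive and bounded on $\M$, and it tends to zero at the boundary. By Lemmas \ref{lem:inner} and \ref{lem:C3}, $U-c=O(\lambda)$ in $C^3(\M)$. Hence $F_{XY}=1+O(\lambda)$ and $\Gamma,\tilde\Gamma=O(\lambda)$ for $|X|=|Y|=1$. Lemma \ref{lem:complete} gives (ii), and Lemma \ref{lem:inner} gives (i).
\end{proof}

\section{Local geometry of the complete spaces}\label{sec:local}

We write $O(d)$ for terms of order at least $d$ at $p_0$.

\subsection{Prescribed jets}

\begin{theorem}\label{thm:jets}
For every $k\ge2$ there exists $\varepsilon_k>0$ with the following property. Let $V$ be a smooth function near the origin which satisfies (\ref{MA}) up to $O(k-1)$, for instance any solution. Suppose that its Taylor coefficients of order at most $k$ differ from those of $V_0=\ln(1+w\tilde w+z\tz)$ by less than $\varepsilon_k$. Then there is a geodesically complete analytic pKE-metric on $TS^2$ which has, at some point, a potential with the same Taylor polynomial of degree $k$ as $V$.
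\end{theorem}

\begin{proof}
Let $\mathcal J^k$ be the algebra of $k$-jets of functions at $p_0$, and let $\mathcal I$ be its ideal generated by $1-c$. Consider the polynomial map
\[
\Phi:\mathcal J^k\to\mathcal J^k/\mathcal I\times\mathcal J^{k-2},\qquad\Phi(h)=\big(h\bmod\mathcal I,\ j^{k-2}J(h)\big).
\]
By Lemma \ref{lem:unique} its derivative at $j^kc$ is injective. Hence $\Phi$ is injective on some neighbourhood $\mathcal W$ of $j^kc$.

Let $h$ be the $k$-jet of $e^V/(|X||Y|)$. Then $j^{k-2}J(h)=1$. The functions $x_1,x_2,y_1,y_2$ are coordinates near $p_0$. Let $a$ be the polynomial of degree at most $k$ in them whose $k$-jet is $h-j^kc$. Write $a=\lambda^ka_k$ with $\lambda^k=\sup|a|$, and put $a_N=0$ for $N\ne k$.

If $\varepsilon_k$ is small, Theorem \ref{thm:exist} applies and gives a complete solution $U$. By part (i) of that theorem, both $j^kU$ and $h$ lie in $\mathcal W$, and they are congruent modulo $\mathcal I$. Thus $\Phi(j^kU)=\Phi(h)$, and so $j^kU=h$.
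\end{proof}

\begin{remark}
The assumption can be expressed through curvature. In the para-K\"ahler version of Bochner's normal coordinates \cite{Bo}, the potential is $\bw\cdot\tw$ plus terms which are at least quadratic in both $\bw$ and $\tw$, and it still satisfies (\ref{MA}). Its Taylor coefficients are universal polynomials in the curvature and its covariant derivatives. So Theorem \ref{thm:jets} applies to every pKE-metric for which $\mathsf C,\nabla\mathsf C,\dots,\nabla^{k-4}\mathsf C$ are small at one point, in some null tetrad adapted to $H$ and $\overline H$.
\end{remark}

\subsection{Algebraic types and symmetries}

\begin{theorem}\label{thm:types}
\begin{itemize}
\item[(i)] Every real Petrov--Penrose type is the type of the ASD Weyl tensor at some point of a geodesically complete pKE-space.
\item[(ii)] There exists a geodesically complete analytic pKE-metric on $TS^2$ which is algebraically general on a dense open set, has each of the types $[\mathrm I_r]$, $[\mathrm I_{rc}]$, $[\mathrm I_c]$ on a nonempty open set, and admits no nonzero Killing vector on any open set.
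\end{itemize}
\end{theorem}

\begin{proof}
Put $\hw=(\tz,-\tilde w)$. Let $f$ be a real binary form of degree $d=i+j$ with $i,j\ge2$, regarded as a symmetric multilinear form. Define
\[
P=f(\underbrace{\bw,\dots,\bw}_{i},\underbrace{\hw,\dots,\hw}_{j}).
\]
The symmetry of $f$ gives $P_{w\tilde w}+P_{z\tz}=0$. Hence $e^V=1+\bw\cdot\tw+\epsilon P$ satisfies (\ref{MA}) up to $O(d-1)$. For small $\epsilon\ne0$, Theorem \ref{thm:jets} with $k=d$ provides a complete metric with this $d$-jet. By (\ref{C}) its ASD Weyl tensor is
\begin{equation}\label{Clead}
\mathsf C=\epsilon P_{\bw\bw\tw\tw}+O(d-3).
\end{equation}
At $p_0$ we may take $\widehat{\xi^\perp}=\xi$. For $i=j=2$ we get $\mathcal C=4\epsilon f$ at $p_0$, with an arbitrary quartic $f$. This proves (i).

For (ii) take $i=4$, $j=3$ and
\[
f=\xi_1^7+35\xi_1^3\xi_2^4-7\xi_1\xi_2^6 .
\]
Then $\mathcal C(\xi)=72\epsilon f(\bw,\bw,\hw,\xi,\xi,\xi,\xi)+O(4)$. Along three rays from $p_0$ the leading term is proportional to the following quartics:
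\[
\begin{array}{|c|c|c|c|}\hline
\bw&\hw&\text{quartic}&\text{type}\\\hline
(t,0)&(t,0)&\xi_1^4+\xi_2^4&[\mathrm I_c]\\
(t,0)&(t,t)&\xi_1^4+4\xi_1\xi_2^3+\xi_2^4&[\mathrm I_{rc}]\\
(0,t)&(0,t)&\xi_1\xi_2(\xi_1^2-\xi_2^2)&[\mathrm I_r]\\\hline
\end{array}
\]
So all three types occur on open sets. The discriminant of $\mathcal C$ is analytic, hence nonzero on a dense open set.

A local Killing vector extends to a global one, $K$, and $\mathcal L_K\mathsf C=0$. Let $K(p_0)=(b,\tilde b)$. By (\ref{Clead}), the terms of order two in $\mathcal L_K\mathsf C$ give
\[
2f(b,\bw,\hw,\cdot,\cdot,\cdot,\cdot)+f(\bw,\bw,\hat b,\cdot,\cdot,\cdot,\cdot)=0,\qquad\hat b=(\tilde b_2,-\tilde b_1).
\]
The two summands have different degrees in $\hw$, so both vanish. As $f$ is not a seventh power, $b=\tilde b=0$.

The linear part of $K$ preserves $H$, $\overline H$ and the metric at $p_0$. It therefore acts on $\bw$ by $A+\tau$ and on $\hw$ by $A-\tau$, where $A$ is a traceless matrix and $\tau$ is a number. The terms of order three in $\mathcal L_K\mathsf C$ show that it annihilates $P$. This means $A\cdot f+\tau f=0$. So the flow of $A$ fixes the roots of $f$. There are at least three distinct ones, whence $A=0$ and $\tau=0$. Thus $K$ has vanishing 1-jet at $p_0$, and $K=0$.
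\end{proof}

By the theorem of \cite{BMN} quoted in the Introduction, the statements about types hold also for the Cartan quartics of the twistor distributions of these complete spaces.

\begin{remark}
No metric of Theorem \ref{thm:exist} is algebraically general at every point. Along the diagonal $H\cong TS^2$, and four distinct roots could be labelled continuously over $S^2$. A real root would give a line field on $S^2$. Two pairs of complex roots would give two everywhere different conformal structures, and hence a line field again.
\end{remark}

\section{Example}\label{sec:example}

The metrics of Section \ref{sec:metrics} are given by series. If completeness is not required, algebraically general metrics without Killing vectors can be written in a much more explicit form. The ansatz below modifies that of Calabi \cite{Ca} by allowing the centre of each fibre to move.

\begin{theorem}\label{thm:example}
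Let $q(z)$ and $\tilde q(\tz)$ be arbitrary smooth functions. Let the positive functions $A(z,\tz)$ and $B(z,\tz)$ satisfy
\begin{equation}\label{Toda}
(\ln A)_{z\tz}=q\tilde q\,\frac{A^2}{B^2},\qquad(\ln B)_{z\tz}=\frac4{AB^2},
\end{equation}
and define $\sigma(z,\tz)$, $\tilde\sigma(z,\tz)$ by the quadratures $\sigma_{\tz}=\tilde qA^2/B^2$, $\tilde\sigma_z=qA^2/B^2$. Then, wherever $w+\sigma$ and $\tilde w+\tilde\sigma$ are positive,
\begin{equation}\label{ex}
e^V=A+B\sqrt{(w+\sigma)(\tilde w+\tilde\sigma)}
\end{equation}
solves (\ref{MA}) with $\Lambda=3$.

Let $q=\epsilon q_1$ and $\tilde q=\epsilon\tilde q_1$, where $q_1,\tilde q_1$ are nonconstant polynomials whose derivatives each have at least three distinct zeros in $(-\frac14,\frac14)$. Impose $A=B=1$ for $z\tz=0$, $\sigma=0$ for $\tz=0$ and $\tilde\sigma=0$ for $z=0$. Then for small $\epsilon\ne0$ the metric on the box $|z|,|\tz|<\frac14$, $1<w,\tilde w<2$ is algebraically general on a dense open set and has no nonzero local Killing vectors.
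\end{theorem}

\begin{proof}
Put $\chi=2\ln(B/A)$ and $t=\chi+\ln(w+\sigma)+\ln(\tilde w+\tilde\sigma)$. Then $V=\ln A+h(t)$, where $h=\ln(1+T)$ and $T=e^{t/2}$. Define
\[
\theta=\chi_zdz+\frac{dw+\sigma_zdz}{w+\sigma},\qquad b=\frac{\sigma_{\tz}}{w+\sigma},
\]
and define $\tilde\theta,\tilde b$ by interchanging the two sets of variables. Since $(e^\chi\sigma_{\tz})_z=0$, the differential of $b$ with respect to $(w,z)$ is $-b\theta$. Therefore
\[
\tfrac12ds^2=h''\theta\tilde\theta+(h''-h')(b\,\theta\,d\tz+\tilde b\,dz\,\tilde\theta)+\big(h''b\tilde b+h'\chi_{z\tz}+(\ln A)_{z\tz}\big)dz\,d\tz .
\]
Here
\[
h'=\frac T{2(1+T)},\qquad h''=\frac T{4(1+T)^2},\qquad b\tilde b=\frac{q\tilde qA^2}{B^2T^2}.
\]
Taking the determinant, we find
\[
e^{3V}(V_{w\tilde w}V_{z\tz}-V_{w\tz}V_{z\tilde w})=\frac{AB^2}4\Big[(\ln B)_{z\tz}+\frac1T\Big((\ln A)_{z\tz}-q\tilde q\frac{A^2}{B^2}\Big)\Big].
\]
By (\ref{Toda}) this equals $1$.

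We turn to the second statement. For $\epsilon=0$ the solution is $A=1$, $B=B_0:=1+4z\tz$. Write (\ref{Toda}) as a system of Volterra integral equations on the polydisc $|z|,|\tz|\le\frac13$. The implicit function theorem gives a solution which is holomorphic in $(z,\tz,\epsilon)$, with $A=1+O(\epsilon^2)$ and $B=B_0+O(\epsilon^2)$.

Introduce homogeneous coordinates by $w=X_1^2/X_3^2$ and $z=X_2/(2X_1)$, and likewise for $Y$. For $X_3=1$ this substitution preserves area. Then $F=X\cdot Y+\epsilon(\phi+\tilde\phi)+O(\epsilon^2)$, where
\[
\phi=\frac{X_3^2Y_1}{2X_1}\,B_0\int_0^{\tz}\frac{\tilde q_1}{B_0^2}\,d\tz
\]
and $\tilde\phi$ is the symmetric expression. With $S=X_1Y_1+X_2Y_2$ one computes
\[
\phi_{YY}=\tfrac12Y_1^2\,\tilde q_1'\,\frac{X_3^2}S\,d\tz^2,\qquad\Big(\frac{X_3^2}S\Big)_{XX}=\frac{X_3^2}{2S}\,\theta^2 ,
\]
where $\theta$ is taken at $\epsilon=0$. By (\ref{C}), $\mathsf C=\epsilon\mathsf C_1+O(\epsilon^2)$ with
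\[
\mathsf C_1=\frac1{4B_0(1+B_0\sqrt{w\tilde w})}\Big(\tilde q_1'\sqrt{\tilde w/w}\;\theta^2d\tz^2+q_1'\sqrt{w/\tilde w}\;dz^2\tilde\theta^2\Big).
\]
At $\epsilon=0$ the metric is a combination of $\theta\tilde\theta$ and $dz\,d\tz$. So the quartic of $\mathsf C_1$ is $\alpha_1\theta(\xi)^4+\alpha_2dz(\xi)^4$, where $\alpha_1$ and $\alpha_2$ are nowhere vanishing multiples of $\tilde q_1'$ and $q_1'$. Its roots are distinct exactly where $q_1'\tilde q_1'\ne0$. By analyticity, the metric is algebraically general on a dense open set for small $\epsilon\ne0$.

Suppose that local Killing vectors exist for a sequence of nonzero $\epsilon\to0$. They extend to the box. After normalizing their 1-jets at a point, a subsequence converges to a nonzero Killing vector $K$ of the dancing metric with $\mathcal L_K\mathsf C_1=0$. It acts by $X\mapsto MX$, $Y\mapsto-M^TY$ for a traceless matrix $M$ \cite{BLN}.

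The field $K$ is tangent to the hypersurfaces $q_1'\tilde q_1'=0$. Thus $M$ preserves three planes through the $X_3$-axis, and $M^T$ preserves three planes through the $Y_3$-axis. This forces $M=\operatorname{diag}(\tau,\tau,-2\tau)$, so $K$ is a multiple of $w\partial_w-\tilde w\partial_{\tilde w}$. But the Lie derivative along this field multiplies the two terms of $\mathsf C_1$ by $-1$ and $+1$. Hence $K=0$, a contradiction.
\end{proof}

\begin{remark}
The system (\ref{Toda}) is semilinear and hyperbolic. Picard iteration solves it locally for arbitrary smooth data on the lines $z=0$ and $\tz=0$. So (\ref{ex}) also describes pKE-metrics which are not analytic in these coordinates.
\end{remark}

\section{Concluding remarks}

Theorem \ref{thm:jets} shows that, near the dancing metric, complete pKE-spaces have at every finite order as many free parameters as the general local solution. In particular, the algebraically general type found locally in \cite{CD} occurs in complete spaces, and it occurs there without any symmetry.

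Two problems remain open. The first is to remove the smallness assumption from Theorem \ref{thm:jets}. Lemma \ref{lem:complete} restricts only three derivatives of $F$, so it allows arbitrarily large curvature. The restriction comes from the analytic norms of Section \ref{sec:metrics}. The second is to find an algebraically general pKE-metric without Killing vectors in closed form. Theorem \ref{thm:example} offers a route to this through the two-dimensional system (\ref{Toda}), but we know no elementary solution of that system with $q\tilde q\ne0$.

\end{document}
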